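\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}

\title[Families of 4-manifolds with boundary via localization]{Constraints on smooth families of 4-manifolds with boundary via localization}
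\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the constraints of Konno and Taniguchi on smooth families of 4-manifolds with boundary, which are lower bounds for the Fr{\o}yshov invariant $\delta$ and the Manolescu invariants $\alpha,\beta,\gamma$ of the boundary. The proof uses no Bauer--Furuta invariant. Since the boundary is non-empty, the relevant solutions of the Seiberg--Witten equations with a sufficiently weak spectral boundary condition are automatically regular, and so form a finite-dimensional manifold with an action of $S^1$ or $\Pin(2)$. All four inequalities follow from one localization formula on this manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a simpler proof of the two main theorems of Konno and Taniguchi~\cite{KT}. These theorems constrain smooth families of 4-manifolds whose boundaries form a trivial family of rational homology spheres.

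They unite two extensions of Donaldson's diagonalization theorem~\cite{Do}: one to 4-manifolds with boundary, due to Fr{\o}yshov~\cite{Fr}, and one to families of closed 4-manifolds, due to Baraglia~\cite{Ba}. The proof in \cite{KT}, which is also the one described in the recent survey~\cite{Ko}, follows Baraglia in using finite-dimensional approximation~\cite{Fu,BF}. It constructs a family version of the relative Bauer--Furuta invariant of Manolescu~\cite{Ma03} and Khandhawit~\cite{Kh}, determines this map on the $S^1$-fixed set, and deduces a divisibility relation between Euler classes. We shall work with the moduli space of solutions instead.

We first fix notation. Let $X$ be a compact, connected, oriented, smooth 4-manifold with $b_1(X)=0$ whose boundary is a rational homology 3-sphere $Y$, and write $b^+=b^+(X)$. Let $\fraks$ be a spin$^c$ or spin structure on $X$, and put $\frakt=\fraks|_Y$. The group $\Aut((X,\fraks),\partial)$ consists of the diffeomorphisms of $X$ together with a lift to $\fraks$, both being the identity over $Y$. A bundle $E\to B$ with fiber $(X,\fraks)$ and this structure group determines a vector bundle $H^+(E)\to B$, unique up to isomorphism, whose fibers are maximal positive-definite subspaces of $H^2(E_b;\R)$. Unless otherwise indicated, cohomology is singular cohomology with coefficients in $\F=\Z/2$. The invariants $\delta,\alpha,\beta,\gamma$ are those of \cite{Ma16} over $\F$, exactly as in \cite{KT}.

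The first theorem concerns spin$^c$ families.

\begin{theo}[{\cite[Theorem 1.1]{KT}}]\label{main1}
Let $\fraks$ be a spin$^c$ structure, and let $E\to B$ be an $\Aut((X,\fraks),\partial)$-bundle over a compact space. If $w_{b^+}(H^+(E))\neq0$, then
\[
\frac{c_1(\fraks)^2-\sigma(X)}{8}\le\delta(Y,\frakt).
\]
\end{theo}

The second is its refinement for spin families.

\begin{theo}[{\cite[Theorem 1.2]{KT}}]\label{main2}
Let $\fraks$ be a spin structure, and let $E\to B$ be an $\Aut((X,\fraks),\partial)$-bundle over a compact space.
\begin{itemize}
\item If $w_{b^+}(H^+(E))\neq0$, then $-\sigma(X)/8\le\gamma(Y,\frakt)$.
\item If $b^+\ge1$ and $w_{b^+-1}(H^+(E))\neq0$, then $-\sigma(X)/8\le\beta(Y,\frakt)$.
\item If $b^+\ge2$ and $w_{b^+-2}(H^+(E))\neq0$, then $-\sigma(X)/8\le\alpha(Y,\frakt)$.
\end{itemize}
\end{theo}

When $B$ is a point, these inequalities go back to Fr{\o}yshov~\cite{Fr}, Manolescu~\cite{Ma16} and F.~Lin~\cite{Lin}. Konno and Taniguchi apply the two theorems to compare the diffeomorphism and homeomorphism groups of $X$. That deduction uses only the statements above, and we do not repeat it.

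Here is the idea of the proof. On a connected 4-manifold with non-empty boundary, unique continuation makes the linearized Seiberg--Witten map surjective at every solution, including the reducible ones. On the compact set of solutions that matters, surjectivity survives a spectral boundary condition, provided that only very negative modes are required to vanish. So, without any generic perturbation, we get a finite-dimensional manifold $M$ of exact solutions on which $G=S^1$ or $\Pin(2)$ acts. A Floer cohomology class of $Y$ pulls back to a compactly supported equivariant class on $M$, whose integral lies in $H^*(BG)$. Localization shows that this integral is a monomial. The fact that its exponent is non-negative is the desired inequality.

This removes the following parts of the original argument.
\begin{itemize}
\item The equations on $X$ are not approximated. Hence we need neither the approximating subbundles nor the fiberwise stable map of \cite[Subsection 2.3]{KT}. Only the approximation on $Y$ remains, since it defines the invariants.
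\item Any index pair will do. We use neither the existence theorem for index pairs adapted to given compact sets \cite[Theorem 4]{Ma03} nor the comparison of two such pairs \cite[Appendix A]{Kh}, on which \cite[Subsections 2.3 and 3.1]{KT} rest.
\item The bundle $H^+(E)$ is identified by one application of Stokes' theorem. This replaces a comparison of three boundary value problems and the use of harmonic forms on a manifold with a cylindrical end.
\end{itemize}
Apart from standard topology and elliptic regularity, we quote Manolescu's construction on $Y$ and three linear facts about a single 4-manifold, stated as (F1)--(F3) below. The compactness statements for families are proved here. No result of \cite{KT} or \cite{Ba} is used.

\begin{rem}
The ingredients have the following origins. Reading off a constraint from a neighborhood of the reducibles in a moduli space is Donaldson's method~\cite{Do}. Viewing the solutions on a manifold with boundary as a cycle for Floer theory goes back to Atiyah~\cite{At}, and was developed by Lipyanskiy~\cite{Lip} and Suwara~\cite{Su}. Their regularity by unique continuation appears in \cite[Proposition 24.3.1]{KM} and \cite{Su}. Our compactness argument follows the pattern of \cite{Ma03,Kh}. Lemma~\ref{stable} is a variant of the description of the Conley index by the unstable set in \cite{RS}. Finally, Proposition~\ref{formula} is an instance of the localization formula of \cite{AB}, and takes the place of the Euler class divisibility in \cite{Ba,KT}. What is new here is the combination of these ideas into a proof of Theorems~\ref{main1} and~\ref{main2}.
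\end{rem}

The paper is organized as follows. In Section~\ref{prelim} we recall the invariants of $Y$ and construct $M$. In Section~\ref{proofs} we compute the integral and deduce both theorems. The appendix proves the usual a priori estimate, with constants that are uniform in the family.

\section{Preliminaries}\label{prelim}

We treat both theorems at once, with $G=S^1$ in the spin$^c$ case and $G=\Pin(2)$ in the spin case. The group $G$ acts on spinors by complex or quaternionic scalars, and on forms through $G/S^1\subset\{\pm1\}$. For a space $V$ of pairs consisting of a form and a spinor, we denote the two summands by $V(\R)$ and $V(\C)$. The first is the $S^1$-fixed set, and $G$ acts freely on its complement. Put
\[
\cR=H^*(BG)=
\begin{cases}
\F[v],\quad \deg v=2,& G=S^1,\\
\F[q,v]/(q^3),\quad \deg q=1,\ \deg v=4,& G=\Pin(2).
\end{cases}
\]
Here $v$ is the Euler class of $\C$ or $\mathbb H$, and $q$ is that of the sign representation. We write $\tau$ and $e$ for $G$-equivariant Thom and Euler classes. An injection $\iota:F\to F'$ of $G$-vector bundles satisfies
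\begin{equation}\label{thom}
\iota^*\tau(F')=e(F'/F)\,\tau(F).
\end{equation}

\subsection{Seiberg--Witten Floer stable homotopy type}

We recall the construction of \cite{Ma03,Ma16}. Fix an integer $k\ge5$, a metric $g$ on $Y$, and a spin$^c$ connection $A_0$ with flat determinant, which is the spin connection in the spin case. Other connections are written $A_0+ia$ with $a$ real. Let $V$ be the space of $L^2_{k-1/2}$ pairs $(a,\psi)$ of a coclosed 1-form and a spinor on $Y$. Modulo gauge, the Seiberg--Witten equations on a cylinder over $Y$ become the equation
\[
\dot y+ly+c(y)=0
\]
for a path $y$ in $V$, whose solutions we call \emph{trajectories}. Here $l=(*d,D_{A_0})$, and $c:V\to V$ is a continuous quadratic map which vanishes on $V(\R)$. Since $b_1(Y)=0$, the operator $l$ has no kernel on $V(\R)$.

We use the norm $\|y\|=\|(1+|l|)^{k-1/2}y\|_{L^2}$ on $V$. Let $V_\lambda^\mu$ be the closed span of the eigenvectors of $l$ with eigenvalues in $(\lambda,\mu]$. Let $p^\mu_\lambda$ be the orthogonal projection onto it, and put $p^\mu=p^\mu_{-\infty}$. Given $R,\nu>0$, let $\Omega$ be the closed ball of radius $2R$ in $V_{-\nu}^\nu$. Let $\varphi_t$ be the flow of $-(l+p_{-\nu}^\nu c)$ on $V_{-\nu}^\nu$, cut off equivariantly outside $\Omega$. Denote by $\Inv\Omega$ the union of the complete orbits contained in $\Omega$.

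\begin{theo}[{Manolescu~\cite{Ma03,Ma16}}]\label{isolating}
If $R$ is large enough, every bounded trajectory $\R\to V$ lies in the ball of radius $R$, and $\Inv\Omega\subset\Int\Omega$ for all sufficiently large $\nu$.
\end{theo}

Choose any $G$-invariant index pair $L\subset N\subset\Omega$. Thus $N$ and $L$ are compact, $\Inv\Omega\subset\Int(N\setminus L)$, an orbit can leave $N$ only through $L$, and an orbit in $L$ stays in $L$ until it leaves $N$. The Conley index is the pointed $G$-space $I=N/L$, and $SWF(Y,\frakt)$ is a formal desuspension of it. The flow induces a continuous semiflow $\bar\varphi_t$ on $I$, in which a point stays at the base point once its orbit has met $L$; see \cite{RS}. By the localization theorem (\cite[III.3.8]{tD}, \cite[Section 2]{Ma16}), the restriction map
\begin{equation}\label{locI}
\tilde H^*_G(I)\to\tilde H^*_G(I^{S^1})
\end{equation}
becomes an isomorphism after inverting $v$.

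\subsection{The Fr{\o}yshov and Manolescu invariants}

Let $n(Y,\frakt,g)$ be Manolescu's correction term. It is defined by
\[
\ind_\C D=\frac{c_1(\fraks)^2-\sigma(X)}8+n(Y,\frakt,g),
\]
where $D$ is a Dirac operator on $X$ with the Atiyah--Patodi--Singer boundary condition, for data that are pulled back from $(g,A_0)$ on a collar. Put
\[
s=\dim V^0_{-\nu}(\R),\qquad \bar n=n(Y,\frakt,g)+\dim_\C V^0_{-\nu}(\C).
\]
Call a class in $\tilde H^*_G(I)$ \emph{nontorsion} if no power of $v$ annihilates it. Let $i=0$ if $G=S^1$, and let $i\in\{0,1,2\}$ if $G=\Pin(2)$. Let $h_i$ be the least integer $h$ such that there is a nontorsion class of degree $s+i+h\deg v$. In this notation, the definitions used in \cite{Ma16,KT} read
\begin{equation}\label{invariants}
\begin{aligned}
&\delta=h_0-\bar n &&(G=S^1),\\
&\alpha=2h_0-\bar n,\quad \beta=2h_1-\bar n,\quad \gamma=2h_2-\bar n &&(G=\Pin(2)).
\end{aligned}
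\end{equation}

We shall regard these classes as supported on the \emph{stable set}
\[
\Sigma=\{y\in N\mid \varphi_t(y)\in N\text{ for all }t\ge0\}.
\]
This set is compact. It misses $L$, since a forward orbit contained in $L$ would accumulate on $\Inv\Omega$. So we may view $\Sigma$ as a subset of $I$. Let $O$ be an open ball about $0$ in $V_{-\nu}^\nu(\R)$, small enough to lie in $N\setminus L$. On $\Omega^{S^1}$ the flow is the linear flow $e^{-tl}$. Hence
\begin{equation}\label{linearstable}
\Sigma^{S^1}\subset V_0^\nu(\R),\qquad O\cap\Sigma=O\cap\Ker p^0.
\end{equation}

\begin{lem}\label{stable}
We have $\tilde H^*_G(I)=H^*_G(I,I\setminus\Sigma)$. A nontorsion class $\omega$ of degree $s+i+h\deg v$ restricts on $(O,O\setminus\Sigma)$ to
\[
q^iv^h\,(p^0)^*\tau(V^0_{-\nu}(\R)),
\]
where $q^0=1$ for either group.
\end{lem}

\begin{proof}
The semiflow preserves $I\setminus\Sigma$. Since leaving $N$ is an open condition, it carries every compact subset of $I\setminus\Sigma$ to the base point in finite time. Thus $I\setminus\Sigma$ is weakly contractible, which gives the first claim.

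By \eqref{linearstable}, $H^*_G(O,O\setminus\Sigma)$ is the free $\cR$-module on the pulled-back Thom class. Its only possible non-zero element in the degree of $\omega$ is the one displayed, so it suffices to show that $\omega|_O\ne0$. For large $t$, the map $\bar\varphi_t$ sends $\Sigma^{S^1}$ into $O$, and hence sends an invariant neighborhood $O'$ of $\Sigma^{S^1}$ in $I^{S^1}$ into $O$. If $\omega|_O=0$, then $\omega|_{O'}=\bar\varphi_t^*(\omega|_O)=0$ in $H^*_G(O',O'\setminus\Sigma)$. By excision $\omega$ then lies in the kernel of \eqref{locI}, so it is torsion.
\end{proof}

\subsection{The families moduli space}\label{moduli}

In this subsection and the next, $B$ is a closed connected manifold. The theorems will be reduced to this case.

Choose fiberwise collars, metrics and spin$^c$ connections $\hat A_b$ on $E$, continuous in $b\in B$ and pulled back from $(g,A_0)$ on the collars. In the spin case take the spin connections. Let $\cU_b$ be the space of $L^2_k$ pairs $x=(a,\phi)$ of a 1-form and a positive spinor on $E_b$ satisfying the \emph{double Coulomb condition}: both $a$ and its pull-back to $Y$ are coclosed. Restriction to $Y$ is a bounded linear map $r:\cU_b\to V$. Put $\cV_b=L^2_{k-1}(\Lambda^+\oplus S^-)$. For $A=\hat A_b+ia$ we consider the equations
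\[
\tfrac12\rho\bigl(F^+_{A^t}-F^+_{\hat A_b^t}\bigr)=(\phi\phi^*)_0,\qquad D_A\phi=0,
\]
in the notation of \cite{KM}. On the collar these are the usual Seiberg--Witten equations. Their solutions are the zeros of a $G$-map
\[
SW=(d^+,D_{\hat A_b})+Q:\cU_b\to\cV_b,
\]
where $Q$ is pointwise quadratic and vanishes on $\cU_b(\R)$. For $\lambda\le0$ put
\[
\cF^\lambda=(SW,\,p^\lambda r):\cU\to\cV\oplus V^\lambda_{-\infty},
\]
and let $\cL^\lambda$ be its linear part. We quote three facts about a single fiber.
\begin{itemize}
\item[(F1)] Every 1-form is uniquely the sum of an exact form and a form satisfying the double Coulomb condition \cite[Section 2]{Kh}.
\item[(F2)] The operator $\cL^0$ is Fredholm. Its form part $\cL^0_\R$ has index $-b^+$, and its spinor part has complex index $\ind_\C D$ \cite[Section 3]{Kh}.
\item[(F3)] On a compact connected manifold with non-empty boundary, a Dirac-type operator plus a smooth term of order zero is surjective from $L^2_k$ to $L^2_{k-1}$. This is a consequence of unique continuation for the adjoint \cite[Corollary 17.1.5]{KM}.
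\end{itemize}
By (F1), a local trivialization of $E$ gives local trivializations of $\cU$ and $\cV$. In these, the linear and quadratic parts of $\cF^\lambda$ depend on $b$ continuously in norm. All derivatives below are taken along the fibers.

\begin{lem}\label{reducible}
The operator $\cL^0_\R$ is fiberwise injective, and its cokernel bundle is isomorphic to $H^+(E)$.
\end{lem}

\begin{proof}
We have $H^2(X,Y;\R)=H^2(X;\R)$. Using a partition of unity on $B$, we can therefore represent the elements of $H^+(E)$, linearly and continuously, by closed 2-forms $\eta$ on the fibers which vanish near $Y$. The operator
\[
(a,\eta)\mapsto(d^+a+\eta^+,\,p^0ra)
\]
on $\cU(\R)\oplus H^+(E)$ has index zero by (F2), so it suffices to show that it is injective. If $(a,\eta)$ is in its kernel, then $da+\eta$ is anti-self-dual, and Stokes' theorem gives
\[
-\|da+\eta\|^2_{L^2}=\int_{E_b}(da+\eta)\wedge(da+\eta)=[\eta]^2+\langle ra,*d\,ra\rangle_{L^2(Y)}.
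\]
Both terms on the right are non-negative, the second because $p^0ra=0$. Hence $\eta=0$ and $da=0$. Since $b_1(X)=0$, (F1) gives $a=0$.
\end{proof}

The following estimate is well known for a single 4-manifold \cite[Section 4]{Kh}. The appendix gives a direct proof which shows that the constant is uniform.

\begin{lem}\label{apriori}
There is a constant $R_0$ with the following property. Let $b\in B$, let $x\in\cU_b$ satisfy $SW(x)=0$, and let $y:[0,\infty)\to V$ be a bounded trajectory with $y(0)=rx$. Then $x$ is smooth, $\|x\|\le R_0$, and $\|y(t)\|\le R_0$ for all $t$.
\end{lem}

Fix $R\ge R_0$ as in Theorem~\ref{isolating}. If $\cF^{-\nu}(x)=0$, then $p^\nu rx$ lies in $V_{-\nu}^\nu$, and we put $y_x(t)=\varphi_t(p^\nu rx)$. Define
\[
K_\nu=\{x\in\cU\mid \cF^{-\nu}(x)=0,\ \|x\|\le2R,\ y_x(t)\in\Omega\text{ for all }t\ge0\}.
\]

\begin{prop}\label{regular}
The set $K_\nu$ is compact. If $\nu$ is sufficiently large, every $x\in K_\nu$ satisfies:
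\begin{itemize}
\item[(i)] $\|x\|<2R$, and $y_x(t)\in\Int\Omega$ for all $t\ge0$;
\item[(ii)] the derivative $d_x\cF^{-\nu}$ is surjective.
\end{itemize}
\end{prop}

\begin{proof}
A zero $x$ of $SW$ satisfies $\cL^0x=(-Q(x),p^0rx)$. The map $Q$ sends bounded sets to bounded sets of $L^2_k$, which are precompact in $L^2_{k-1}$. Since $\cL^0$ is Fredholm and $B$ is compact, we obtain:
\begin{itemize}
\item[$(*)$] a bounded set of zeros of $SW$ is precompact if its image under $p^0r$ is.
\end{itemize}
The set $K_\nu$ is closed and bounded, and $p^0r$ maps it into the finite-dimensional space $V^0_{-\nu}$. So it is compact.

Now take $\nu_n\to\infty$, $x_n\in K_{\nu_n}$ and $t_n\ge0$, and write $y_n=y_{x_n}$. It suffices to find a subsequence along which $\|x_n\|<2R$, $\|y_n(t_n)\|<2R$, and (ii) holds. We pass to subsequences without further mention.

\emph{Proof of} (i). As $\|y_n(t)\|\le2R$, we have $\|\dot y_n+ly_n\|\le\|c(y_n)\|\le C$, with $C$ independent of $n$ and $t$. Apply variation of constants, integrating from $+\infty$ for the negative modes and from $0$ for the positive ones. For all $\kappa>0$ and $t\ge0$ this gives
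\[
\|p^{-\kappa}y_n(t)\|\le\frac C\kappa,\qquad
\|(1-p^\kappa)y_n(t)\|\le\|(1-p^\kappa)y_n(0)\|+\frac C\kappa.
\]
By the first inequality, the sequence $p^0rx_n=p^0y_n(0)$ is precompact. By $(*)$, $x_n$ converges to a zero $x\in\cU_b$ of $SW$, and so $y_n(0)\to rx$. The two inequalities now show that all the points $y_n(t)$ lie in one compact subset of $V$. The paths $y_n$ are also uniformly Lipschitz in $L^2$. By the Arzel\`a--Ascoli theorem they converge in $V$, locally uniformly, to a bounded trajectory starting at $rx$.

Lemma~\ref{apriori} gives $\|x\|\le R$. If $t_n$ is bounded, it also gives $\lim\|y_n(t_n)\|\le R$. If $t_n\to\infty$, the translates $y_n(t_n+\cdot)$ converge in the same way to a bounded trajectory on $\R$, and Theorem~\ref{isolating} gives the same bound.

\emph{Proof of} (ii). Consider the limit $x=(a,\phi)$, which is smooth. On all pairs of a 1-form and a spinor, with no gauge condition, the operator $(d_xSW,d^*)$ is surjective by (F3). Since $SW(x)=0$, the operator $d_xSW$ annihilates the infinitesimal gauge transformations $(-d\xi,i\xi\phi)$. By (F1), its restriction $d_xSW:\cU_b\to\cV_b$ is therefore still surjective.

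It follows that the cokernel of $d_x\cF^0$ is spanned by $0\oplus V^0_{-\infty}$. This cokernel is finite-dimensional, since $d_x\cF^0-\cL^0$ is compact. It is therefore spanned by $0\oplus V^0_{-\kappa}$ for some $\kappa$, which means that $d_x\cF^{-\kappa}$ is surjective. Surjectivity is an open condition, so $d_{x_n}\cF^{-\kappa}$ is surjective for large $n$. Then so is $d_{x_n}\cF^{-\nu_n}$, once $\nu_n\ge\kappa$.
\end{proof}

Fix $\nu$ as in Theorem~\ref{isolating} and Proposition~\ref{regular}, and put $K=K_\nu$. There is a time $t_0$ such that every forward orbit contained in $\Omega$ lies in $\Int(N\setminus L)$ for $t\ge t_0$. Indeed, a limit of points reached by such orbits at times tending to infinity belongs to $\Inv\Omega$.

Let $M$ be the set of zeros $x$ of $\cF^{-\nu}$ such that $d_x\cF^{-\nu}$ is surjective and
\[
\|x\|<2R,\qquad y_x([0,t_0])\subset\Int\Omega,\qquad y_x(t_0)\in\Int(N\setminus L).
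\]
These conditions are open and $G$-invariant. By the implicit function theorem with parameters, $M$ is a finite-dimensional topological $G$-manifold, which is smooth along the fibers over $B$. By Proposition~\ref{regular} it contains $K$. From the definitions, the $G$-map
\[
f:M\to I,\qquad f(x)=y_x(t_0),
\]
satisfies $f^{-1}(\Sigma)=K$. So by Lemma~\ref{stable}, every $\omega\in\tilde H^*_G(I)$ gives a compactly supported class
\[
f^*\omega\in H^*_G(M,M\setminus K).
\]

\section{Proof of the main theorems}\label{proofs}

\subsection{Localization on the families moduli space}

We first describe $M$ near the reducibles. The zero section $B\subset\cU$ lies in $K$, so $\cL^{-\nu}$ is fiberwise surjective. Its kernel is thus a $G$-vector bundle $T=T(\R)\oplus T(\C)$ over $B$, and (F2) gives
\begin{equation}\label{rank}
\rank_\C T(\C)=\frac{c_1(\fraks)^2-\sigma(X)}8+\bar n.
\end{equation}
Lemma~\ref{reducible} and the surjectivity of $\cL^{-\nu}$ give an exact sequence
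\begin{equation}\label{exact}
0\to T(\R)\xrightarrow{\ p^0r\ }B\times V^0_{-\nu}(\R)\to\Coker\cL^0_\R\cong H^+(E)\to0,
\end{equation}
in which $z\in V^0_{-\nu}(\R)$ is sent to the class of $(0,z)$. Here $G$ acts on $H^+(E)$ as it does on forms.

Since $Q$ vanishes on forms, $M^{S^1}$ is an open subset of $T(\R)$. On it we have $p^0f=e^{-t_0l}p^0r$. Hence $K\cap M^{S^1}=B$, by \eqref{linearstable} and \eqref{exact}. By the implicit function theorem, the fiberwise $L^2$-projection $\cU\to T$ identifies a neighborhood of $B$ in $M$ with a neighborhood of $B$ in $T$. This identification is equivariant and is the identity on $S^1$-fixed points.

Let $m$ be the rank of $T(\C)$ over $\C$ if $G=S^1$, and over $\mathbb H$ if $G=\Pin(2)$. Restricting to a point of $B$, we see that in $H^*_G(B)=H^*(B)\otimes\cR$ we have
\begin{equation}\label{monic}
e(T(\C))\equiv v^m\mod H^{>0}(B)\otimes\cR.
\end{equation}
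In particular, this class becomes a unit after inverting $v$.

Recall that integration along the fiber of the Borel construction is an $\cR$-linear map
\[
\int_M:H^*_G(M,M\setminus K)\to\cR.
\]
It is the edge homomorphism of the Leray--Serre spectral sequence followed by evaluation on the mod 2 fundamental class, so it needs no smooth structure or orientation. It is unchanged when the compact support is enlarged, or when $M$ is replaced by a neighborhood of the support. It satisfies $\int_T\theta\,\tau(T)=\int_B\theta$ for $\theta\in H^*_G(B)$.

\begin{prop}\label{formula}
If $\omega\in\tilde H^*_G(I)$ is a nontorsion class of degree $s+i+h\deg v$, then
\[
\int_Mf^*\omega=\int_Bq^iv^h\,\frac{e(H^+(E))}{e(T(\C))}
\]
in $\cR[v^{-1}]$. In particular, the right-hand side contains no negative power of $v$.
\end{prop}

\begin{proof}
The group $G$ acts freely on $M^*=M\setminus M^{S^1}$, and smoothly along the fibers, so $M^*/G$ is a finite-dimensional manifold. Since $K\cap M^{S^1}=B$, excision gives
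\[
H^*_G(M\setminus B,M\setminus K)=H^*\bigl(M^*/G,(M^*\setminus K)/G\bigr),
\]
which vanishes in high degrees. By the exact sequence of a triple, $v^df^*\omega$ comes from $H^*_G(M,M\setminus B)$ when $d$ is large. By the Thom isomorphism, it is then the image of $\theta\,\tau(T)$ for some $\theta\in H^*_G(B)$. Hence
\[
v^d\int_Mf^*\omega=\int_B\theta.
\]
To find $\theta$, restrict both classes to a neighborhood of $B$ in $T(\R)$ which $f$ maps into $O$. By \eqref{thom}, the class $\theta\,\tau(T)$ restricts to $\theta\,e(T(\C))\,\tau(T(\R))$. By \eqref{exact}, the map $p^0f=e^{-t_0l}p^0r$ is a linear injection with cokernel $H^+(E)$. So by Lemma~\ref{stable} and \eqref{thom}, the class $f^*\omega$ restricts to $q^iv^h\,e(H^+(E))\,\tau(T(\R))$. Therefore
\[
\theta\,e(T(\C))=q^iv^{h+d}\,e(H^+(E)),
\]
and the formula follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Let $B$ now be as in the theorem, and put $w=w_{b^+}(H^+(E))$. Since $\F$ is a field, $w$ is non-zero on some homology class. By Thom's theorem~\cite{Th}, every mod 2 homology class is the image of the fundamental class of a closed smooth manifold. After pulling back $E$ and choosing a component, we may thus assume that $B$ is a closed connected manifold of dimension $b^+$ with $\int_Bw=1$.

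Take $G=S^1$, so that $e(H^+(E))=w$. Apply Proposition~\ref{formula} with $i=0$ and $h=h_0$. The class $w$ annihilates $H^{>0}(B)$, so \eqref{monic} gives
\[
\int_Mf^*\omega=v^{h_0-m}.
\]
Hence $m\le h_0$. By \eqref{rank} and \eqref{invariants}, this is the inequality $(c_1(\fraks)^2-\sigma(X))/8\le\delta(Y,\frakt)$. \qed

\subsection{Proof of Theorem~\ref{main2}}

Suppose that $w=w_{b^+-j}(H^+(E))$ is non-zero, where $j\in\{0,1,2\}$. As above, we may assume that $B$ is a closed connected manifold of dimension $b^+-j$ with $\int_Bw=1$.

Take $G=\Pin(2)$. It acts on $H^+(E)$ by the sign representation, so
\[
q^{2-j}e(H^+(E))=q^{2-j}\sum_{u=0}^{b^+}w_{b^+-u}(H^+(E))\,q^u=w\,q^2.
\]
Indeed, the terms with $u<j$ vanish because $\dim B=b^+-j$, and those with $u>j$ vanish because $q^3=0$. Proposition~\ref{formula} with $i=2-j$ and $h=h_{2-j}$, together with \eqref{monic}, gives
\[
\int_Mf^*\omega=q^2v^{h_{2-j}-m}.
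\]
Hence $m\le h_{2-j}$. Since $2m=-\sigma(X)/8+\bar n$ by \eqref{rank}, we obtain
\[
-\sigma(X)/8\le2h_{2-j}-\bar n.
\]
By \eqref{invariants}, the right-hand side is $\gamma$, $\beta$ or $\alpha$ for $j=0$, $1$ or $2$ respectively. \qed

\section{Appendix}

We prove Lemma~\ref{apriori} by the standard maximum principle and energy arguments. Below, $C$ denotes constants which depend only on the metrics and the reference connections. They can be chosen independently of $b$, since these data vary in a compact family.

\begin{proof}[Proof of Lemma~\ref{apriori}]
The pair $(x,y)$ gives solutions on the two pieces of $X^+=E_b\cup([0,\infty)\times Y)$ with the same restriction to $Y$. After a gauge transformation on the cylinder which equals $1$ along $Y$, the normal components of the connections also agree. We obtain a locally Lipschitz solution $(\hat A_b+ia,\Phi)$ on $X^+$. By elliptic regularity it is gauge equivalent to a smooth one. The decomposition (F1) preserves smoothness, so $x$ is smooth.

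\emph{The spinor.} The Weitzenb\"ock formula gives
\[
\Delta|\Phi|^2\le C|\Phi|^2-|\Phi|^4.
\]
Fix a smooth function $\chi(t)\ge0$ which vanishes near $t=0$ and equals $t$ for $t\ge1$, and extend it by zero over $E_b$. Since $y$ is bounded, so is $\Phi$, and hence $|\Phi|^2-\varepsilon\chi$ attains a maximum for $0<\varepsilon\le1$. At that point $|\Phi|^4\le C|\Phi|^2+C\varepsilon$. Letting $\varepsilon\to0$, we get $|\Phi|\le C$ on $X^+$. The curvature equation then gives $|d^+a|\le C$.

\emph{The curvature.} Let $a_t$ be the form part of $y(t)$, and put $u(t)=\int_Ya_t\wedge da_t$. This is a bounded function, and $|u(t)|\le C\|da_t\|^2_{L^2(Y)}$ because $b_1(Y)=0$. Stokes' theorem gives
\begin{equation}\label{stokes}
u(0)=\int_{E_b}\bigl(2|d^+a|^2-|da|^2\bigr),\qquad
u'(t)=\int_{\{t\}\times Y}\bigl(2|d^+a|^2-|da|^2\bigr).
\end{equation}
Thus, for a suitable $C$, we have $u(0)\le C^2$ and $u'\le C-|u|/C$. It follows that $u\le C^2$ for all time. Also $u\ge-C^2$ for all time, since otherwise $u$ would tend to $-\infty$. Now \eqref{stokes} bounds the $L^2$-norm of $da$ on $E_b$ and on every $[t,t+1]\times Y$.

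\emph{Higher derivatives.} On a small ball of fixed radius in $X^+$, choose a Coulomb gauge in which $a$ is bounded in $L^2_1$. Since $d^+a$ and $\Phi$ are bounded pointwise, interior elliptic estimates bound first $a$ and then $\Phi$ in $L^p_1$ for $p>4$. Iteration bounds them in every $L^p_j$ on a smaller ball. Hence all covariant derivatives of $da$ and $\Phi$ are uniformly bounded on $X^+$.

Finally we return to the gauge of $(x,y)$. The form $a_t$ is coclosed, so it is bounded in every Sobolev norm in terms of $da_t$. The form part of $x$ is bounded in $L^2_k$ in terms of $d^+a$ and $a_0$, because $\cL^0_\R$ is a compact family of injective Fredholm operators by Lemma~\ref{reducible}. With the connections bounded, the bounds on the covariant derivatives of $\Phi$ bound the spinor parts of $x$ and $y(t)$.
\end{proof}

\end{document}
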